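\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Arveson--Douglas Conjecture}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\title[Arveson--Douglas conjecture for smooth cones]{An elementary proof of the geometric Arveson--Douglas conjecture for smooth cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A13; Secondary 47B10, 47B32}
\keywords{Arveson--Douglas conjecture, Fischer inner product, polynomial division}

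\begin{abstract}
We give a short proof of the theorem of Engli\v s and Eschmeier that the quotient module of an $n$-dimensional homogeneous variety, nonsingular outside the origin, is $q$-essentially normal for all $q>n$. The analytic tools are the Leibniz rule and one integration over the sphere.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$, and write $\B^d$ for the open unit ball of $\C^d$ and $\cP$ for the ring $\C[z_1,\dots,z_d]$. Completing $\cP$ in the norm
\[
\Big\|\sum_\nu f_\nu z^\nu\Big\|_{DA}^2=\sum_\nu|f_\nu|^2\frac{\nu!}{|\nu|!}
\]
produces the Drury--Arveson space $H^2_d$. Its elements are holomorphic on $\B^d$, and multiplication $M_p$ by any $p\in\cP$ is bounded on it. To a closed subspace $\cM$ invariant under these multiplications one attaches the operators
\[
S_j=P_{\cM^\perp}M_{z_j}|_{\cM^\perp},\qquad j=1,\dots,d.
\]
Arveson \cite{Arv} and Douglas \cite{Dou} predicted how close they are to being normal.

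\begin{conjecture}
If $\cM$ is the closure of a homogeneous ideal with zero set $V$, then all commutators $[S_j,S_l^*]$ lie in the Schatten class $\cS^q$ for every $q>\dim_\C V$.
\end{conjecture}

Early results covered monomial ideals \cite{Arv,Dou}, principal ideals and $d\le3$ \cite{GW}, and unions of linear subspaces \cite{KS}. Engli\v s and Eschmeier \cite{EE} treated varieties that are smooth outside the origin. Related results for the Bergman space are due to Douglas, Tang and Yu \cite{DTY}, Douglas and Y.~Wang \cite{DW}, and Y.~Wang \cite{Wang}. Proofs of the whole conjecture appeared in November 2026, in independent preprints of Bruce and Dor-On \cite{BD} and of Ding, Fang and Tang \cite{DFT}.

The geometric form of the conjecture is the case where $\cM$ consists of all functions vanishing on $V\cap\B^d$. In \cite{EE} it is considered on two scales of spaces, $A^2_\alpha$ and $A^2_{\alpha\circ}$, whose norms are
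\begin{align}
\|f\|_\alpha^2&=\sum_\nu|f_\nu|^2\frac{\nu!\,\Gamma(d+\alpha+1)}{\Gamma(|\nu|+d+\alpha+1)},&&\alpha>-d-1,\tag{1}\\
\|f\|_{\alpha\circ}^2&=\sum_\nu\frac{|f_\nu|^2}{(|\nu|+1)^{d+\alpha}}\,\frac{\nu!}{|\nu|!},&&\alpha\in\mathbb R.\tag{2}
\end{align}
The first scale contains the Bergman, Hardy and Drury--Arveson spaces, at $\alpha=0,-1,-d$. Our purpose is to reprove the following result, which combines the Main Theorem of \cite{EE} with its extension to components of unequal dimensions \cite[Theorem~5]{EE}.

\begin{maintheorem}[Engli\v s--Eschmeier]
Let $V\subset\C^d$ be a homogeneous variety for which $V\setminus\{0\}$ is a complex submanifold, with components of dimension at most $n$, $n\ge1$. Let $\cH$ be $A^2_{\alpha\circ}$ with $\alpha\in\mathbb R$, or $A^2_\alpha$ with $\alpha>-d-1$, and let $\cM=\{f\in\cH: f|_{V\cap\B^d}=0\}$. Then $[S_j,S_l^*]\in\cS^q$ for all $j,l$ and all $q>n$.
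\end{maintheorem}

The proof in \cite{EE} blows up the origin and uses Fourier integral operators with complex phase and the Toeplitz calculus of \cite{BG}. The proof in \cite{BD} goes through limits of translated ideals, division estimates uniform in the degree, H\"ormander's division theorem and an induction on $d$. The proof in \cite{DFT} uses Quot schemes, Hermitian metrics that vary with the degree, and $\bar\partial$-estimates. The last two give much more than the Main Theorem, whereas our method is confined to the smooth case.

In that case one computation suffices. We write an element of the ideal of $V$ as $g=\sum p_ih_i$ with coefficients $h_i$ of least norm, and expand $\|g\|^2$ by the Leibniz rule. The first two terms of the expansion are sums of squares. One controls $h$ away from $V$, and the other controls the combinations of the $h_i$ detected by the Jacobian of the $p_i$. By smoothness, the directions left over come from relations among the $p_i$, and a solution of least norm is orthogonal to all relations.

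Several ingredients are borrowed. Deducing essential normality from division with bounds is the approach of Shalit \cite{Sha} and Eschmeier \cite{Esc}, developed further in \cite{Wang,DFT}. Our form of this last step is that of \cite[\S2.2]{BD}, adapted to the weights (1) and (2). The Leibniz expansion is the Newman--Shapiro identity \cite{NS}, and the closest precedent for using a commutation formula in this problem is the treatment of a single generator by Guo and K.~Wang \cite{GW}. Bounding an operator below by expanding its square is the familiar Bochner method (compare also \cite{Kna}). Passing from positivity on the sphere to positivity in high degrees goes back to Quillen \cite{Qui}. What we believe to be new is the proof of Proposition~3, which handles any number of generators by means of their relations.

Section~2 records the Leibniz expansion, and Section~3 turns smoothness into a pointwise inequality. These are combined into the division estimate in Section~4. The Main Theorem follows in Section~5.

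\section{The Fischer inner product}

Let $\cP_m$ be the space of homogeneous polynomials of degree $m$. Norms, inner products and adjoints without further indication refer to the Fischer inner product
\[
\ip{z^\mu,z^\nu}=\delta_{\mu\nu}\,\nu!
\]
on $\cP$. We identify a polynomial $a=\sum a_\nu z^\nu$ with the operator of multiplication by it. Its adjoint is $a^*=\sum\overline{a_\nu}\,\partial^\nu$. Constants in $O(\cdot)$ may depend on polynomials that have been fixed, but not on $m\ge1$ or on the vectors being estimated.

The operator $z_l:\cP_m\to\cP_{m+1}$ has norm $\sqrt{m+1}$. Hence, for fixed $a\in\cP_e$,
\begin{equation}
\|au\|+\|a^*u\|=O(m^{e/2})\|u\|,\qquad u\in\cP_m.\tag{3}
\end{equation}
Let $\sigma$ be normalized surface measure on $\partial\B^d$. The formula for integrals of monomials \cite[1.4.8--1.4.9]{Rud} says that
\begin{equation}
\ip{u,v}=\kappa_m\int u\bar v\,d\sigma\quad(u,v\in\cP_m),\qquad
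\kappa_m=\frac{(m+d-1)!}{(d-1)!}.\tag{4}
\end{equation}
Note that $\kappa_m/\kappa_{m+e}\le m^{-e}$ for $e\ge0$.

\begin{lemma}
Fix $a,b\in\cP_e$. For $u,v\in\cP_m$,
\begin{align}
\ip{au,bv}&=\ip{b^*u,a^*v}+O(m^{e-1})\|u\|\|v\|,\tag{5}\\
\ip{au,bv}&=\ip{b^*u,a^*v}+\sum_{l=1}^d\ip{(\partial_la)u,(\partial_lb)v}+O(m^{e-2})\|u\|\|v\|.\tag{6}
\end{align}
\end{lemma}

\begin{proof}
The Leibniz rule reads $b^*(au)=\sum_\beta\frac1{\beta!}(\partial^\beta a)(\partial^\beta b)^*u$. Pairing with $v$ gives
\[
\ip{au,bv}=\sum_{|\beta|\le e}\frac1{\beta!}\ip{(\partial^\beta b)^*u,(\partial^\beta a)^*v}.
\]
By (3), the term with index $\beta$ is $O(m^{e-|\beta|})\|u\|\|v\|$. Keeping only $\beta=0$ gives (5). For (6), keep also the terms with $|\beta|=1$, and rewrite them by applying (5) to $\partial_la,\partial_lb\in\cP_{e-1}$.
\end{proof}

\section{Generators and relations}

From now on $V$ is as in the Main Theorem, $I\subset\cP$ is its ideal, and $I_m=I\cap\cP_m$. In Sections~3 and~4 we assume $I\ne0$. Choose $k\ge1$ so that $I$ is generated in degrees at most $k$, and fix a basis $p_1,\dots,p_r$ of $I_k$. Then
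\[
I_{m+k}=p_1\cP_m+\dots+p_r\cP_m\qquad(m\ge0).
\]
In particular $z_l^kI\subset(p_1,\dots,p_r)$ for each $l$. So near any point other than the origin, the $p_i$ generate the same ideal as $I$ and cut out $V$.

A \emph{relation} is a tuple $s\in\cP^r$ with $\sum s_ip_i=0$. It is \emph{homogeneous of degree $e$} if all $s_i\in\cP_e$. Since the $p_i$ have a common degree, the homogeneous components of a relation are again relations.

Let $\cO_\zeta$ be the ring of holomorphic germs at $\zeta\in\C^d$. We use two classical facts that compare it with $\cP$, neither of which involves smoothness \cite[no.~6, Proposition~4 and Corollaire~1]{Ser}.
\begin{itemize}
\item[(A)] The germs vanishing on $V$ form the ideal $I\cO_\zeta$.
\item[(B)] $\cO_\zeta$ is flat over $\cP$. Thus any $t\in\cO_\zeta^r$ with $\sum t_ip_i=0$ is an $\cO_\zeta$-linear combination of polynomial relations.
\end{itemize}

\begin{lemma}
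There are a finite set $R$ of homogeneous relations and a number $c>0$ such that, for all $z\in\partial\B^d$ and $\xi\in\C^r$,
\begin{equation}
c|\xi|^2\le\sum_{i,j}|p_j(z)\xi_i|^2+\sum_l\Big|\sum_i\partial_lp_i(z)\,\xi_i\Big|^2+\sum_{s\in R}\Big|\sum_i\overline{s_i(z)}\,\xi_i\Big|^2.\tag{7}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the first two sums vanish at a pair $(\zeta,\xi)$ with $|\zeta|=|\xi|=1$. Then $\zeta\in V$, and the polynomial $u=\sum\xi_ip_i$ has zero differential at $\zeta$. Take holomorphic coordinates $y$ centered at $\zeta$ in which $V=\{y_1=\dots=y_\rho=0\}$. As $u$ vanishes on $V$, we have $u=\sum_{\mu\le\rho}b_\mu y_\mu$ with $b_\mu\in\cO_\zeta$, and $du(\zeta)=0$ forces $b_\mu(\zeta)=0$. By (A), each of $y_1,\dots,y_\rho$ is an $\cO_\zeta$-linear combination of the $p_i$. Therefore
\[
\sum\xi_ip_i=\sum a_ip_i,\qquad a_i\in\cO_\zeta,\quad a_i(\zeta)=0.
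\]
Apply (B) to $t=\xi-a$ and evaluate at $\zeta$. This shows that $\xi$ is a linear combination of the values at $\zeta$ of homogeneous relations. Since $\xi\neq0$, it is not orthogonal to all these values, so some homogeneous relation $s$ has $\sum\overline{s_i(\zeta)}\,\xi_i\ne0$.

By compactness of $\{|z|=|\xi|=1\}$, finitely many homogeneous relations make the right side of (7) positive on all of this set. Let $c$ be its minimum there, and use homogeneity in $\xi$.
\end{proof}

\section{Division with bounds}

For $h\in\cP_m^r$ put $\|h\|^2=\sum\|h_i\|^2$.

\begin{proposition}
For all sufficiently large $m$, every $g\in I_{m+k}$ can be written as $g=\sum p_ih_i$ with $h\in\cP_m^r$ and
\begin{equation}
\|h\|^2\le\frac2c\,m^{1-k}\|g\|^2.\tag{8}
\end{equation}
\end{proposition}

\begin{proof}
The map $D:\cP_m^r\to\cP_{m+k}$, $Dh=\sum p_ih_i$, has range $I_{m+k}$, and so does $DD^*$. Write $g=DD^*f$ and take $h=D^*f$, that is, $h_i=p_i^*f$. Differential operators with constant coefficients commute, so
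\begin{equation}
p_j^*h_i=p_i^*h_j,\qquad \sum_is_i^*h_i=\Big(\sum_is_ip_i\Big)^*f=0\quad(s\in R).\tag{9}
\end{equation}
Put
\[
E_0=\sum_{i,j}\|p_j^*h_i\|^2,\qquad E_1=\sum_l\Big\|\sum_i(\partial_lp_i)h_i\Big\|^2.
\]
Apply (6) to each term of $\|g\|^2=\sum_{i,j}\ip{p_ih_i,p_jh_j}$. By (9) we have $\ip{p_j^*h_i,p_i^*h_j}=\|p_j^*h_i\|^2$, and hence
\begin{equation}
\|g\|^2=E_0+E_1+O(m^{k-2})\|h\|^2.\tag{10}
\end{equation}

Now put $\xi=h(z)$ in (7) and integrate against $\kappa_m\,d\sigma$. The left side becomes $c\|h\|^2$. By (4) and (5), the first two sums on the right contribute
\begin{align*}
\kappa_m\int\sum_{i,j}|p_jh_i|^2\,d\sigma&\le m^{-k}\sum_{i,j}\|p_jh_i\|^2=m^{-k}E_0+O(m^{-1})\|h\|^2,\\
\kappa_m\int\sum_l\Big|\sum_i(\partial_lp_i)h_i\Big|^2d\sigma&\le m^{1-k}E_1.
\end{align*}
For $s\in R$ of degree $e$ we have $|\sum_i\overline{s_i}h_i|^2=\sum_{i,j}s_jh_i\,\overline{s_ih_j}$. So (4), (5) and (9) give
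\begin{align*}
\kappa_m\int\Big|\sum_i\overline{s_i}h_i\Big|^2d\sigma
&=\frac{\kappa_m}{\kappa_{m+e}}\sum_{i,j}\ip{s_jh_i,s_ih_j}\\
&=\frac{\kappa_m}{\kappa_{m+e}}\Big(\Big\|\sum_is_i^*h_i\Big\|^2+O(m^{e-1})\|h\|^2\Big)
=O(m^{-1})\|h\|^2.
\end{align*}
Adding these contributions and using $E_0\ge0$ and (10), we obtain
\[
c\|h\|^2\le m^{1-k}(E_0+E_1)+O(m^{-1})\|h\|^2=m^{1-k}\|g\|^2+O(m^{-1})\|h\|^2.
\]
For large $m$ the last term is at most $\frac c2\|h\|^2$, which proves (8).
\end{proof}

Let $\cQ_m=\cP_m\ominus I_m$. Denote by $P$ and $Q$ the operators that act on each $\cP_m$ as the orthogonal projections onto $I_m$ and $\cQ_m$.

\begin{corollary}
The operators $Q\partial_lP$ and $Pz_lQ$ are bounded in the Fischer norm, uniformly in the degree.
\end{corollary}

\begin{proof}
They are adjoint to each other, so it suffices to treat the first, and only in large degrees. Write $g\in I_{m+k}$ as in Proposition~3. Since $p_i\,\partial_lh_i\in I$,
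\[
Q\partial_lg=Q\sum_i(\partial_lp_i)h_i.
\]
By (3) and (8), this has norm $O(m^{(k-1)/2})\|h\|=O(1)\|g\|$.
\end{proof}

The corollary also holds when $I=0$, since then $P=0$.

\section{Proof of Main Theorem}

\begin{proof}[Proof of Main Theorem]
Both (1) and (2) have the form $\|f\|_\cH^2=\sum_mw_m\|f_m\|^2$, where $f_m\in\cP_m$ are the homogeneous components of $f$. The ratio $\lambda_m=w_{m+1}/w_m$ equals
\[
\frac1{m+d+\alpha+1}\qquad\text{and}\qquad\frac1{m+1}\Big(\frac{m+1}{m+2}\Big)^{d+\alpha},
\]
respectively. In both cases
\begin{equation}
\lambda_m=m^{-1}+O(m^{-2}),\qquad\text{so that}\qquad\lambda_{m-1}-\lambda_m=O(m^{-2}).\tag{11}
\end{equation}

If $f\in\cM$ and $z\in V\cap\B^d$, then $\sum t^mf_m(z)=f(tz)=0$ for $|t|\le1$, so every $f_m$ lies in $I$. Thus $\cM=\bigoplus I_m$ and $\cM^\perp=\bigoplus\cQ_m$, and $P,Q$ are the projections of $\cH$ onto these subspaces. The adjoint of $M_{z_l}$ in $\cH$ acts on $\cP_{m+1}$ as $\lambda_m\partial_l$, and it preserves $\cM^\perp$. Hence, for $f\in\cQ_m$ with $m\ge1$,
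\begin{align*}
S_jS_l^*f&=\lambda_{m-1}Qz_j\partial_lf,\\
S_l^*S_jf&=\lambda_mQ\partial_l(z_jf-Pz_jf)=\lambda_m\big(\delta_{jl}f+Qz_j\partial_lf-Q\partial_lPz_jf\big).
\end{align*}
Subtracting, we find that on $\cQ_m$
\[
[S_j,S_l^*]=(\lambda_{m-1}-\lambda_m)\,Qz_j\partial_l-\lambda_m\delta_{jl}+\lambda_m(Q\partial_lP)(Pz_jQ).
\]
This operator maps $\cQ_m$ into itself, so its norm is the same for $\cH$ as for the Fischer inner product. We have $\|z_j\partial_l\|\le m$ on $\cP_m$. By (11) and Corollary~4, all three terms therefore have norm $O(1/m)$.

For large $m$, $\dim\cP_m/I_m$ is a polynomial in $m$ whose degree is the dimension of the projective variety defined by $I$ (Hilbert--Serre, \cite[Theorem~I.7.5]{Har}). That dimension is at most $n-1$, so
\begin{equation}
\dim\cQ_m=O(m^{n-1}).\tag{12}
\end{equation}
Consequently, for some constant $C$ and every $q>n$,
\[
\big\|[S_j,S_l^*]\big\|_{\cS^q}^q\le C+C\sum_{m\ge1}m^{n-1-q}<\infty.\qedhere
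\]
\end{proof}

The degrees up to $m$ contribute $O(m^n)$ singular values, and all the others are $O(1/m)$. So the proof also yields $[S_j,S_l^*]\in\cS^{n,\infty}$, as does the one in \cite{EE}. Smoothness was used only in Lemma~2, and Proposition~3 fails without it: for $V=\{z_1z_2=0\}\subset\C^3$, $k=2$ and $g=z_1z_2z_3^m$, the only possible $h$ has $\|h\|=\|g\|$.

\medskip

The argument of \cite{EE} applies also to certain equivalent norms on $A^2_{\alpha\circ}$ for which different degrees need not be orthogonal. We close by showing that Proposition~3 covers these too. Let $N$ be the operator equal to $m+1$ on $\cP_m$.

\begin{theorem}
Let $X$ be a bounded, positive, invertible operator on $\cH=A^2_{\alpha\circ}$. Suppose that for every $p\in\cP$ there is a bounded $K_p$ with $[X,M_p]=N^{-1/2}K_pN^{-1/2}$. Then the Main Theorem remains true for the inner product $\ip{X^{-1}f,g}_\cH$.
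\end{theorem}

\begin{proof}
The symbols $P,Q,S_j,\cM^\perp$ keep their meaning in $\cH$, and adjoints are now taken in $\cH$. Fix $q>n$. By (12), $QN^{-1/2}\in\cS^{2q}$. By Corollary~4, $PM_{z_j}Q$ has norm $O(\lambda_m^{1/2})$ on $\cQ_m$, so it too is in $\cS^{2q}$.

We claim that $QXP\in\cS^{2q}$, and may assume $I\neq0$. Let $g\in I$ have no terms of low degree. Proposition~3, applied in each degree, together with $w_m/w_{m+k}=O(m^k)$, gives $g=\sum p_ih_i$ with $\sum\|N^{-1/2}h_i\|_\cH^2\le C\|g\|_\cH^2$. Since $QM_{p_i}=0$,
\[
QXg=\sum_iQ[X,M_{p_i}]h_i=QN^{-1/2}\sum_iK_{p_i}N^{-1/2}h_i.
\]
Thus $N^{1/2}QX$ is bounded on a subspace of finite codimension in $\cM$, and the claim follows. The positive invertible operator $G=QX|_{\cM^\perp}$ therefore satisfies
\[
[S_j,G]=Q[M_{z_j},X]Q+(QXP)(PM_{z_j}Q)\in\cS^q.
\]

The new orthogonal complement of $\cM$ is $X\cM^\perp$. For $u\in\cM^\perp$, the vector $f=Xu$ has $Qf=Gu$ and new squared norm $\ip{Gu,u}_\cH$. Hence $Q$ maps $X\cM^\perp$ unitarily onto $\cM^\perp$ with the inner product $\ip{G^{-1}\cdot,\cdot}_\cH$. Because $Q\cM=0$ and $QM_{z_j}=S_jQ$, it carries the new compressions to the $S_j$. For that inner product the adjoint of $S_l$ is $GS_l^*G^{-1}$, which differs from $S_l^*$ by an element of $\cS^q$. The conclusion now follows from the Main Theorem.
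\end{proof}

The norms admitted in \cite[Section~4]{EE} are $\ip{Tf,f}_{L^2(\sigma)}^{1/2}$, where $T$ is a positive elliptic generalized Toeplitz operator of order $-\alpha-1$. By (4), the norm (2) is of this form, with an operator $T_0$ equal to $N^{-d-\alpha}$ times a polynomial in $N$. For general $T$ take $X=T^{-1}T_0$. In the calculus of \cite{BG}, both $X$ and $M_p$ have order $0$, so their commutator has order at most $-1$. Since $N$ is elliptic of order $1$, the hypothesis of Theorem~5 holds. The calculus enters only here, to verify this hypothesis for norms that are defined through it.

\end{document}
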